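\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{A Euclidean algorithm for Clemens manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contracting two rigid rational curves of coprime degrees on a quintic threefold and smoothing the nodes gives a complex structure on the connected sum of 103 copies of $S^3\times S^3$. We prove that, for curves of the kind constructed by Clemens and Katz, all pairs of coprime degrees give one and the same irreducible family. With more curves, under a bound on the repetition of degrees, the family depends only on the number of curves and the greatest common divisor of their degrees. This establishes the irreducibility asked for in Reid's fantasy for these manifolds.
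\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the non-K\"ahler threefolds of Clemens and Friedman \cite{C1,F1,F2}. One takes $r\geq2$ disjoint smooth rational curves with normal bundle $\OO(-1)^{\oplus2}$ on a quintic threefold, contracts them to nodes, and smooths the nodes. The result is called a Clemens manifold. It has trivial canonical bundle, and if the degrees of the curves have no common factor, it is diffeomorphic to a connected sum of $101+r$ copies of $S^3\times S^3$.

Reid \cite{Re} asked whether the complex structures with trivial canonical bundle on such a connected sum which are deformations of Moishezon spaces form an irreducible family, at least when there are many summands (see also \cite[Section 6.4]{FP}). This is one half of his `fantasy' on the moduli of Calabi--Yau threefolds. Many such complex structures are known \cite{F2,LT,X}, and many projective Calabi--Yau threefolds of different topological types have been joined by conifold transitions \cite{GH,W}; see \cite{Co} for a survey. These results do not compare different constructions on one differentiable manifold. The quintic alone supplies infinitely many, since by Clemens \cite{C2} and Katz \cite{K1} the degrees of the curves are unbounded. The degrees are topological invariants of the nodal threefold, so one might expect infinitely many families.

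We show that there is only one. We consider the curves given by the method of Clemens and Katz, which specialize to primitive classes on quartic surfaces when the quintic acquires a plane (Definition \ref{def:clemens}). \emph{For all coprime $d_1,d_2$, a general quintic contains disjoint curves of this kind of degrees $d_1,d_2$, and the resulting Clemens manifolds belong to the irreducible family obtained from two lines.} For $r$ curves, two Clemens manifolds of this kind are deformation equivalent if and only if they are homeomorphic, provided no degree is repeated too often; twice is always allowed (Theorem \ref{thm:main}). We know of no earlier deformation equivalence between Clemens manifolds built from curves of different degrees. We do not know whether all rigid rational curves on the quintic are of this kind, and we do not answer Reid's question in full.

The proof has two steps:
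\begin{itemize}
\item Show that if two of the curves can be brought to meet, then one of them can be replaced by a smoothing of their union without changing the family.
\item Produce such a meeting for every pair of degrees, by degenerating the quintic.
\end{itemize}
Together they realize the move $(d_1,d_2)\mapsto(d_1,d_1+d_2)$, and the Euclidean algorithm does the rest.

The first step is carried out in Section \ref{sec:slide}, for any Calabi--Yau threefold with $b_2=1$. It uses the singularity $xy=zw(z+w)$, whose splitting into three nodes is familiar \cite{F1,K2,CKV}. The new point is that, on the compact threefold, the locus where one node survives is irreducible, even after choosing a small resolution of that node. The second step occupies Section \ref{sec:quintic}. We work over $\CC$.

\section{Clemens manifolds near a pair of meeting curves}\label{sec:slide}
Consider a smooth projective threefold $X$ with
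\[
K_X\cong\OO_X,\qquad H^1(\OO_X)=0,\qquad b_2(X)=1.
\]
Let $H$ be an ample class and put $h=\dim H^1(T_X)$. The Kuranishi space $\Def(X)$ is smooth of dimension $h$. A \emph{$(-1,-1)$-curve} is a smooth rational curve in the smooth locus of a threefold with normal bundle $\OO(-1)^{\oplus2}$. It extends uniquely to any small deformation. We use the following known results.
\begin{enumerate}
\item[(A)] Let $\bar X$ be the contraction of $r$ disjoint $(-1,-1)$-curves on $X$. Then $\Def(\bar X)$ is smooth of dimension $h+r-1$. The differentials of the smoothing parameters of the $r$ nodes satisfy exactly one linear relation, and all its coefficients are nonzero \cite{F1,Ka,Ra,T}.
\item[(B)] The Kuranishi family of a compact complex space is complete at all points near the origin \cite{G,B}.
\item[(C)] If $\pi\colon Y\to\bar Y$ is a morphism of compact complex spaces with $\pi_*\OO_Y=\OO_{\bar Y}$ and $R^1\pi_*\OO_Y=0$, then every deformation of $Y$ blows down to a deformation of $\bar Y$ \cite[Proposition 11.4]{KoM}. Near a contracted $(-1,-1)$-curve, the resulting deformation of $\pi$ is trivial \cite{F1}.
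\end{enumerate}

We say that two compact complex manifolds \emph{belong to the same family} if they are joined by a chain of smooth proper families over connected manifolds, all of whose fibers have smooth Kuranishi spaces. They are then deformation equivalent, and lie on the same irreducible component of the moduli space.

Let $r\geq2$, and let $C_1,\dots,C_r$ be the curves in (A). The smooth fibers over $\Def(\bar X)$ lie over the complement of a hypersurface. By (A) and (B) they belong to one family, which we denote by
\[
\MM(X;C_1,\dots,C_r).
\]

\begin{lem}\label{lem:constant}
This family does not change when $(X;C_1,\dots,C_r)$ varies over a connected manifold, the curves remaining disjoint $(-1,-1)$-curves.
\end{lem}
\proof
By (C), the contraction $\bar X_s$ of a nearby member is a fiber over $\Def(\bar X)$. Smooth fibers accumulate at it, and they are small smoothings of both $\bar X_s$ and $\bar X$.\qed\\

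The question of this section is:
\[
\text{\it What happens to $\MM$ when two of the curves meet?}
\]

\subsection{The local model}
Consider the hypersurfaces
\begin{equation}\label{eq:model}
xy=f_{a,b,c}(z):=z_1z_2z_3+b_1z_1+b_2z_2+b_3z_3+c,
\end{equation}
where $z$ ranges over the plane $z_1+z_2+z_3=a$ and $b_1+b_2+b_3=0$. Eliminating $z_3$, we see that this four parameter family is the miniversal deformation of its central fiber, whose singular point $p$ has Milnor number 4. If $b=c=0$ and $a\neq0$, the fiber has three nodes $x=y=z_i=z_j=0$.

In this subsection, $X$ may be any compact threefold, possibly singular.

\begin{defn}
A curve $C=C_1\cup C_2$ in the smooth locus of $X$ is a \emph{triangular pair} if $C_1,C_2$ are $(-1,-1)$-curves meeting transversally at one point, $H^0(N_{C/X})=H^1(N_{C/X})=0$, and $C$ can be contracted to the singular point $p$.
\end{defn}

Let $\{X_s\}$ be a deformation of $X$ over a smooth germ. The curves $C_1$, $C_2$ and $C$ deform uniquely, to curves $C_{1,s}$, $C_{2,s}$ and $C_s$. By (C) we obtain a deformation of the singular point $p$, hence functions $a,b,c$ of $s$.

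\begin{lem}\label{lem:local}
The functions $b$ and $c$ vanish identically. Moreover:
\begin{enumerate}
\item If $a(s)=0$, then $C_s=C_{1,s}\cup C_{2,s}$ is a triangular pair.
\item If $a(s)\neq0$, then $C_{1,s},C_{2,s},C_s$ are disjoint $(-1,-1)$-curves, namely the exceptional curves over the three nodes.
\item A first order deformation on which $da$ vanishes is trivial in a neighborhood of $C$.
\end{enumerate}
\end{lem}
\proof
Let $\bar V_s$ be the part of \eqref{eq:model} in a Milnor ball, and let $V_s\subset X_s$ be its inverse image. The manifolds $V_s$ are diffeomorphic to $V_0$, which retracts to $C$. Hence $\chi(V_s)=3$.

A generator of the relative dualizing sheaf of \eqref{eq:model} pulls back to a relative 3-form. It has no zero on $V_0$, because $C$ has codimension 2, and so it has no zero on $V_s$. Thus $V_s\to\bar V_s$ is an isomorphism over the smooth locus. Its fibers have dimension at most 1 by semicontinuity, so it is a small resolution. By \cite[Theorem 1.1]{K2}, the fiber over a singular point at which the cubic curve $f_{a,b,c}=0$ has $n$ branches is a chain of $n-1$ smooth rational curves. Summing over the singular points of the cubic and using Milnor's formula $2\delta=\mu+n-1$, we get
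\[
3=\chi(\bar V_s)+\sum(n-1)=1-\Bigl(4-\sum\mu\Bigr)+\sum(n-1)=-3+2\sum\delta .
\]
So $\sum\delta=3$, and the cubic is a union of three lines: $f_{a,b,c}=\prod(z_i+\alpha_i)$. Eliminating $z_3$ and comparing the coefficients of $z_1^2$, $z_2^2$, $z_1z_2$ gives $\alpha_i=0$. Therefore $b=c=0$.

The curves $C_{1,s},C_{2,s},C_s$ are compact, connected and reduced. They lie in the exceptional set since $\bar V_s$ is Stein, and their classes in $H_2(V_s,\ZZ)=\ZZ^2$ are $[C_1]$, $[C_2]$, $[C_1]+[C_2]$. The exceptional set is a chain of two curves if $a(s)=0$, and three disjoint $(-1,-1)$-curves otherwise. This proves (1) and (2).

In the situation of (3), the first order deformation of $\bar V_0$ is trivial, hence so is that of $V_0\setminus C$. The restriction $H^1(V_0,T)\to H^1(V_0\setminus C,T)$ is injective because $C$ has codimension 2.\qed

\subsection{Calculation of the Kuranishi space}
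We return to the assumptions on $X$ made at the beginning of the section. Let $C=C_1\cup C_2$ be a triangular pair satisfying
\[
(\ast)\qquad da\neq0\ \text{ on } H^1(X,T_X).
\]
Let $r\geq2$, and let $D_3,\dots,D_r$ be $(-1,-1)$-curves disjoint from $C$ and from each other. Let $\pi\colon X\to\bar X$ contract $C$ to $p$ and each $D_j$ to a node $q_j$, and put
\[
B=\Def(\bar X).
\]
The family over $B$ has the form \eqref{eq:model} near $p$, and the form $xy=zw+t_j$ near $q_j$. This defines functions $a,b,c,t_j$ on $B$.

\subsubsection{The residue relation}
The next lemma extends the relation in (A). Its proof follows the interpretation of that relation by periods; compare \cite{RT,Co}.

\begin{lem}\label{lem:residue}
On the Zariski tangent space $T_0B$ there is a relation
\begin{equation}\label{eq:relation}
\sum_{i=1}^3m_i\,db_i+\kappa\,dc+\sum_{j=3}^r\nu_j\,dt_j=0,
\end{equation}
where all $m_i$ and all $\nu_j$ are nonzero and $m_1+m_2+m_3=0$.
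\end{lem}
\proof
Take a first order deformation of $\bar X$. As $H^1(\OO_{\bar X})=0$, a generator $\Omega$ of the dualizing sheaf extends to it. On the smooth locus $U$ we obtain a locally trivial deformation of the pair $(U,\Omega)$. Vector fields preserving $\Omega$ correspond to closed holomorphic 2-forms, so this deformation has a class in $H^1(U,\Omega^2_{\rm closed})$. Let $\dot\Omega\in H^3(U,\CC)$ be its image. On any open set where the deformation comes from a family over a disk, $\dot\Omega$ is the derivative of the cohomology class of the 3-form. This applies near each singular point.

Let $L$ and $L_j$ be the links of $p$ and $q_j$. Together they bound a compact part of $U$, so
\begin{equation}\label{eq:stokes}
\int_LH\cup\dot\Omega+\sum_j\int_{L_j}H\cup\dot\Omega=0.
\end{equation}

We first identify $H$ on the links. Let $\gamma_i\subset L$ be the link of the plane $P_i=\{x=z_i=0\}$. These planes persist when $b=c=0$. So we may compute on $V_s$ for a point $s\in\Def(X)$ with $a(s)\neq0$, which exists by $(\ast)$. Let $E_{ij}$ be the curve over the node $z_i=z_j=0$. The strict transforms of the planes satisfy
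\[
\tilde P_i\cdot E_{ij}=-\tilde P_j\cdot E_{ij}=\pm1,\qquad \tilde P_k\cdot E_{ij}=0\quad(k\neq i,j).
\]
Hence they span $H^2(V_s,\mathbb Q)=\mathbb Q^2$. Write $H=\sum n_i\tilde P_i$ on $V_s$. Then $H|_L$ is Poincar\'e dual to $\sum n_i\gamma_i$, and
\[
n_i-n_j=\pm H\cdot E_{ij}\neq0\qquad(i\neq j).
\]
In the same way, $H|_{L_j}$ is dual to $\pm(H\cdot D_j)$ times the link of $\{x=z=0\}$.

Next we compute the periods. Consider a family $xy=\phi_t(z,w)$, where $\phi_0=z\,k(z,w)$ and $k(0,w)\neq0$ for $w\neq0$, with a 3-form
\[
\Omega_t=u_t(x,y,z,w)\,\frac{dy}{y}\wedge dz\wedge dw .
\]
Let $\gamma$ be the sphere $x=z=0$, $|y|^2+|w|^2=\rho^2$. Near the circle $|w|=\rho$, the curve $\phi_t=0$ has a branch $z=\zeta_t(w)$ with $\zeta_0=0$. Extend $\zeta_t$ smoothly to $|w|\leq\rho$ by multiplying it by a cutoff function. The formulas
\[
z=\zeta_t(w),\qquad x=\phi_t(\zeta_t(w),w)/y
\]
move $\gamma$ smoothly into the nearby fibers, since the numerator vanishes near $y=0$. The pull-back of $\Omega_t$ is $u_t\,y^{-1}dy\wedge d\zeta_t\wedge dw$, and it also vanishes near $y=0$. We differentiate at $t=0$, integrate over the circles on which $w$ is constant, and apply Stokes' theorem in $w$. As $\dot\zeta=-\dot\phi/k$ on $|w|=\rho$, the result is
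\[
\int_\gamma\dot\Omega=\pm(2\pi\sqrt{-1})^2\Res_{w=0}\frac{u_0(0,0,0,w)\,\dot\phi(0,w)}{k(0,w)}\,dw,
\]
with a universal sign.

At $q_j$ the residue is $u_0(q_j)\dot t_j$, and $u_0(q_j)\neq0$. For $\gamma_i$ we take $(z,w)=(z_i,z_{i+1})$, with indices modulo 3. The form $dz\wedge dw$, and hence the unit $u_0$, is the same for the three values of $i$. We have
\[
k(0,w)=-w^2,\qquad\dot\phi(0,w)=(\dot b_{i+1}-\dot b_{i+2})w+\dot c .
\]
So the residue is $-u_0(p)(\dot b_{i+1}-\dot b_{i+2})$ plus a fixed multiple of $\dot c$. Dividing \eqref{eq:stokes} by a nonzero constant, we obtain \eqref{eq:relation} with $m_i=n_{i+2}-n_{i+1}$.\qed

\subsubsection{Smoothness}
\begin{prop}\label{prop:B}
The space $B$ is smooth of dimension $h+r$. Apart from $\sum db_i=0$, the only linear relation among $da,db_i,dc,dt_j$ at the origin is \eqref{eq:relation}. The blow-down map embeds $\Def(X)$ in $B$.
\end{prop}
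\proof
Consider the map $(da,db,dc,dt)\colon T_0B\to\CC^{r+2}$. By Lemma \ref{lem:residue}, its rank is at most $r+1$. Its kernel is the space $H^1(T_{\bar X})$ of locally trivial deformations. Since $T_{\bar X}=\pi_*T_X$, this is the kernel of
\[
H^1(T_X)\to H^0(R^1\pi_*T_X),
\]
which has dimension at most $h-1$ by $(\ast)$. Thus $\dim T_0B\leq h+r$.

On the other hand, there are points $s\in\Def(X)$ arbitrarily near the origin with $a(s)\neq0$. By Lemma \ref{lem:local}, the corresponding fiber $\bar X_s$ over $B$ is the contraction of $r+1$ disjoint $(-1,-1)$-curves on $X_s$. By (A) and (B), the dimension of $B$ at such a point is at least $h+r$. Hence $\dim_0B\geq h+r$, and all the inequalities are equalities. The last assertion holds because $H^1(X,T)\to H^1(U,T)$ is injective.\qed

\subsection{The locus where one node survives}
A point $(0,0,z)$ is singular on \eqref{eq:model} for exactly one value of the parameters, namely
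\begin{equation}\label{eq:sigma}
a=\sigma_1,\qquad b_i=\tfrac13\sigma_2-z_jz_k,\qquad c=2\sigma_3-\tfrac13\sigma_1\sigma_2 .
\end{equation}
Here $\{i,j,k\}=\{1,2,3\}$, and $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of $z$. The quadratic part of $f_{a,b,c}$ at $z$ is $z_1v_2v_3+z_2v_3v_1+z_3v_1v_2$ on the plane $\sum v_i=0$. Its discriminant is
\[
\Delta(z)=z_1^2+z_2^2+z_3^2-2(z_1z_2+z_2z_3+z_3z_1),
\]
a quadratic form of rank 3. If $\Delta(z)\neq0$, the point is a node. A square root of $\Delta(z)$ then orders the two branches of the cubic, and so selects one of the two small resolutions. Put
\[
\Sigma=\{(z,\eta)\in\CC^3\times\CC\mid\eta^2=\Delta(z)\},\qquad\mathcal N=B\times_{\CC^4}\Sigma,
\]
where the maps to $\CC^4$ are $(a,b,c)$ and \eqref{eq:sigma}.

\begin{lem}\label{lem:irred}
The germ of $\mathcal N$ at the origin is irreducible.
\end{lem}
\proof
If $r\geq3$, then $B\to\CC^4$ is a submersion by Proposition \ref{prop:B}. So $\mathcal N$ is the product of the irreducible cone $\Sigma$ with a smooth germ.

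Let $r=2$. Put $\beta=\sum m_ib_i$, and complete it to linear coordinates $\beta,\beta'$ on the plane $\sum b_i=0$. By Proposition \ref{prop:B}, there are coordinates $a,\beta',c,s_1,\dots,s_{h-1}$ on $B$. The subspace $\beta'=c=0$ contains $\Def(X)$ by Lemma \ref{lem:local}, and equals it by dimension. Hence $\beta$ vanishes there, and
\[
\beta=\beta'\psi_1+c\,\psi_2
\]
for some functions $\psi_1,\psi_2$ on $B$. By \eqref{eq:relation} we have $\psi_1(0)=0$.

Substituting \eqref{eq:sigma}, we find that $\mathcal N$ is defined by two equations in the variables $z,\eta,s_1,\dots,s_{h-1}$. Their initial forms are
\[
\eta^2-\Delta(z),\qquad Q(z)=m_1z_2z_3+m_2z_3z_1+m_3z_1z_2,
\]
because $\beta'\psi_1$ and $c\,\psi_2$ have order at least 3. These forms are a regular sequence, so they generate the ideal of the tangent cone. A local ring whose associated graded ring is a domain is itself a domain. It therefore suffices to show that $\Delta$ is not a square in the fraction field of $\CC[z]/(Q)$.

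Since $m_1m_2m_3\neq0$, the form $Q$ is nondegenerate and $\CC[z]/(Q)$ is a normal domain. A square root of $\Delta$ would thus be a linear form $\ell$, with $\Delta=\ell^2+\theta Q$ for a constant $\theta$. Here $\theta\neq0$, as $\Delta$ has rank 3. The coefficients of $z_i^2$ give $\ell=\sum\epsilon_iz_i$ with $\epsilon_i=\pm1$, and those of $z_jz_k$ give
\[
\theta m_i=-2-2\epsilon_j\epsilon_k\in\{0,-4\}.
\]
Hence $\theta m_i=-4$ for all $i$. This contradicts $\sum m_i=0$.\qed\\

We can now answer the question of this section. We write $D_s$ for the list of deformations of $D_3,\dots,D_r$.

\begin{thm}\label{thm:slide}
Let $C_1\cup C_2$ be a triangular pair satisfying $(\ast)$. For all $s\in\Def(X)$ near the origin with $a(s)\neq0$,
\[
\MM(X_s;C_{1,s},C_{2,s},D_s)=\MM(X_s;C_{1,s},C_s,D_s)=\MM(X_s;C_s,C_{2,s},D_s).
\]
\end{thm}
\proof
Take a small irreducible representative of $\mathcal N$, and pull back to it the family over $B$. Over the open set $\Delta\neq0$, this family has a section $(0,0,z)$ consisting of nodes. Near the section we can write $f_{a,b,c}=f'f''$, with the two factors ordered by $\eta$. Blowing up the ideal $(x,f')$ resolves these nodes simultaneously and changes nothing else. Let $\mathcal Y$ be the resulting proper flat family.

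Let $\mathcal N^\circ$ be the set of smooth points of $\mathcal N$ where $\Delta\neq0$ and the marked node is the only singular point of the fiber. Its complement is an analytic subset. We claim that $\mathcal N^\circ$ is not empty. If $a(s)\neq0$, then $\bar X_s$ has $r+1\geq3$ nodes, so by (A) any two of their smoothing parameters have independent differentials. Hence one can keep one node near $p$ and smooth all the others. By (B), such deformations occur over $B$ arbitrarily near $s$. As $s$ can be taken arbitrarily small, the claim follows. By Lemma \ref{lem:irred}, $\mathcal N^\circ$ is connected and dense in $\mathcal N$.

A fiber $Y$ of $\mathcal Y$ over $\mathcal N^\circ$ is smooth. By (C), any deformation of $Y$ is a simultaneous small resolution of a deformation of the nodal threefold which preserves the node. By (B), it is therefore induced from $\mathcal N^\circ$. So $\Def(Y)$ is smooth, and all the fibers over $\mathcal N^\circ$ belong to one family $\MM$.

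Now fix a small $s$ with $a(s)\neq0$, and let $E$ be one of $C_{1,s},C_{2,s},C_s$. The node of $\bar X_s$ under $E$, together with its small resolution $X_s$, defines a point of $\mathcal N$ with $\Delta=a(s)^2\neq0$. The fiber of $\mathcal Y$ at this point is obtained from $X_s$ by contracting the $r$ curves other than $E$. The point lies in the closure of $\mathcal N^\circ$, so the family attached to these $r$ curves is $\MM$. This holds for all three choices of $E$.\qed

\section{Clemens manifolds from quintic threefolds}\label{sec:quintic}
\subsection{Quintics containing a plane}
Let $\mathcal P$ be the space of quintic forms in $x_0,\dots,x_4$, and put $x'=(x_2,x_3,x_4)$. Consider the subspace $\mathcal P_0$ of forms
\[
\Phi=x_0f+x_1g .
\]
The quintic $X=\{\Phi=0\}$ contains the plane $x_0=x_1=0$. The hyperplane $x_1=\lambda x_0$ cuts out this plane and a quartic surface $S_\lambda$ with equation
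\[
F_\lambda(x_0,x')=\Phi(x_0,\lambda x_0,x')/x_0 .
\]
The function $\lambda=x_1/x_0=-f/g$ is a morphism to $\PP^1$ on the smooth locus of $X$, and it identifies that locus with an open subset of the total space of the pencil $\{S_\lambda\}$.

We regard $\lambda\mapsto F_\lambda$ as a curve in the space $W$ of quartic forms in four variables. Near $\lambda=\infty$ we exchange the roles of $x_0$ and $x_1$. The form $F^\vee_{1/\lambda}$ obtained in this way satisfies
\begin{equation}\label{eq:infty}
F_\lambda(x_0,x')=\lambda F^\vee_{1/\lambda}(\lambda x_0,x'),
\end{equation}
and we put $F_\infty=F^\vee_0$. We note two facts.
\begin{enumerate}
\item[(E1)] For $\lambda\neq\lambda'$, the map $\Phi\mapsto(F_\lambda,F_{\lambda'})$ is onto $W\times W$.
\item[(E2)] Every linear pencil $F_\lambda=F+\lambda G$ occurs.
\end{enumerate}
For (E1), reduce to $(\lambda,\lambda')=(0,\infty)$ and take $\Phi=x_0F(x_0,x')+x_1G(x_1,x')$. For (E2), take $\Phi=x_0F(x_0,x')+x_1G(x_0,x')$.

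From now on, $H$ denotes the hyperplane class. Call a smooth rational curve $C$ on a smooth quartic $S$ \emph{primitive} if $\ZZ H+\ZZ C$ is a primitive sublattice of $\Pic S$. Mori \cite{Mo} constructed smooth rational curves of every degree on smooth quartics, and Katz \cite{K1}, following Clemens \cite{C2}, deformed them to the general quintic.

For $\dd=(d_1,\dots,d_r)$, let $I(\dd)$ be the space of tuples $(\Phi;C_1,\dots,C_r)$, where the $C_i$ are disjoint $(-1,-1)$-curves of degrees $d_i$ on the possibly singular quintic $\{\Phi=0\}$. The projection $I(\dd)\to\mathcal P$ is \'etale. In particular, the connected components of $I(\dd)$ are irreducible and dominate $\mathcal P$.

\begin{defn}\label{def:clemens}
A point of $I(\dd)$ is \emph{special} if $\Phi\in\mathcal P_0$ and each $C_i$ is a primitive curve on a smooth member of the pencil $\{S_\lambda\}$. A \emph{Clemens configuration} of type $\dd$ is a point of $I(\dd)$ whose quintic is smooth and whose connected component contains a special point.
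\end{defn}

Let $Z_d\subset W$ be the closure of the set of smooth quartics containing a primitive curve of degree $d$. We shall see that it is a hypersurface of degree $k_d\geq2$. Classically, $k_1=320$. We call $\dd$ \emph{admissible} if $r\geq2$ and each $d$ occurs in $\dd$ at most $k_d$ times. In particular, every pair of positive integers is admissible.

\begin{thm}\label{thm:main}
For every admissible $\dd$, a general quintic threefold carries a Clemens configuration of type $\dd$, and all such configurations give the same family $\MM(\dd)$. For admissible $\dd$ and $\dd'$, the following are equivalent.
\begin{enumerate}
\item $\MM(\dd)=\MM(\dd')$.
\item The manifolds in $\MM(\dd)$ and $\MM(\dd')$ are homeomorphic.
\item $\dd$ and $\dd'$ have the same length and the same greatest common divisor.
\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}
\subsubsection{Quartic surfaces with prescribed curves}
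For $n=1,2$ and positive integers $d_i$, let $\Lambda$ be the lattice with basis $H,C_1,\dots,C_n$ and
\[
H^2=4,\qquad H\cdot C_i=d_i,\qquad C_i^2=-2,\qquad C_1\cdot C_2=1\ \ (\text{if }n=2).
\]
It is even of signature $(1,n)$, so it is the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mr}.

\begin{lem}\label{lem:lattice}
Let $S$ be a K3 surface with $\Pic S\cong\Lambda$. The isomorphism can be chosen so that $H$ is very ample and each $C_i$ is the class of a smooth rational curve.
\end{lem}
\proof
Let $A\subset\Lambda$ be the negative definite lattice spanned by the $C_i$. Suppose that $D=mH-E$, with $m\geq1$ and $E\in A$, satisfies $D^2=-2\epsilon$ with $\epsilon\in\{0,1\}$. Then $E\neq0$, so $E^2=-2e$ with $e\geq1$. Solving $D^2=-2\epsilon$ for $H\cdot E$ gives
\begin{equation}\label{eq:degree}
H\cdot D=2m+\frac{e-\epsilon}{m}.
\end{equation}
Thus $|H\cdot D|>2$ for every nonzero isotropic $D\in\Lambda$. Since the roots of $A$ have nonzero degree, \eqref{eq:degree} also shows that no root of $\Lambda$ is orthogonal to $H$. After applying reflections and a sign, we may assume that $H$ is ample. It is then very ample by Saint-Donat's criterion \cite{SD}, as there is no isotropic class of degree 1 or 2.

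Every irreducible curve $D=mH-E$ has $m\geq0$. If $D^2=-2$, this follows from \eqref{eq:degree} applied to $-D$. If $D^2\geq0$, let $H'$ be the orthogonal projection of $H$ to $A^\perp\otimes\mathbb Q$. It lies in the positive cone, so $mH'^2=D\cdot H'>0$. Now $C_i$ is effective by Riemann--Roch. Its components must have $m=0$, so they are roots of $A$ of positive degree. As $C_i$ is a simple root, it is irreducible.\qed\\

Let $S=\{F=0\}$ be a smooth quartic. For $D\in\Pic S$ and $G\in W$, let
\[
o_D(G)\in H^2(\OO_S)\cong\CC
\]
be the obstruction to extending $\OO_S(D)$ to the first order deformation $F+\varepsilon G$. It is the cup product of $c_1(D)$ with the Kodaira--Spencer class of $G$. The Kodaira--Spencer map is onto the annihilator of $c_1(H)$. Hence classes which are linearly independent modulo $H$ give linearly independent forms $o_D$.

If $D$ is a smooth rational curve, or a union of two such curves meeting transversally at one point, then $h^0(\OO_S(D))=1$ and $H^1(\OO_S(D))=0$. So $D$ extends to a deformation of $S$ exactly when its line bundle does, and the extension is unique.

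Let $\tilde Z_d$ be the space of pairs $(F,C)$, where $C$ is a primitive curve of degree $d$ on the smooth quartic $\{F=0\}$. Primitivity is locally constant in families.

\begin{lem}\label{lem:NL}
The space $\tilde Z_d$ is smooth and irreducible. The map $\tilde Z_d\to W$ is an immersion, with tangent space $\ker o_C$ at $(F,C)$. The $Z_d$ are pairwise distinct, irreducible, $GL_4$-invariant hypersurfaces of degree $k_d\geq2$.
\end{lem}
\proof
By the local Torelli theorem, the class of $C$ stays algebraic along a smooth hypersurface germ in $W$ with tangent space $\ker o_C$. By the preceding remarks, this is the germ of $\tilde Z_d$. The points where $\Pic S=\ZZ H+\ZZ C$ are dense in it.

The moduli space of K3 surfaces polarized by a given lattice of rank 2 is irreducible \cite[Proposition 5.6]{D}. Lemma \ref{lem:lattice} applies outside a countable union of hypersurfaces of that space, that is, on a path connected subset. Since $GL_4$ is connected, $\tilde Z_d$ is nonempty and connected. The very general point of $Z_d$ has a Picard lattice of discriminant $-(d^2+8)$, so the $Z_d$ are distinct. Finally, $W$ has no invariant hyperplane.\qed

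\subsubsection{Existence and transversality}
\begin{lem}\label{lem:normal}
Let $\Phi\in\mathcal P_0$, and let $S_\lambda$ be smooth. Let $D\subset S_\lambda$ be a smooth rational curve, or a union of two such curves meeting transversally at one point. Assume that $D$ lies in the smooth locus of $X$ and that $o_D(\partial_\lambda F_\lambda)\neq0$. Then $H^0(N_{D/X})=H^1(N_{D/X})=0$.
\end{lem}
\proof
There is an exact sequence $0\to\omega_D\to N_{D/X}\to\OO_D\to0$, with $H^0(\omega_D)=0$ and $\chi(N_{D/X})=0$. A section of $N_{D/X}$ lifting $1\in H^0(\OO_D)$ would be an extension of $D$ to the first order deformation of $S_\lambda$ in the pencil. By assumption there is none.\qed\\

Fix a finite set of degrees containing all those under discussion, and let $Z$ be the union of the corresponding $Z_d$. Choose an invariant dense Zariski open subset $Z^\circ$ of the smooth locus of $Z$ over which $\coprod\tilde Z_d$ is a finite unramified covering. Let $R_d$ be a reduced equation of $Z_d$.

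\begin{lem}\label{lem:pencil}
Let $F\in W$ define a smooth quartic whose section $x_0=0$ is smooth, and let $\Phi=x_0F(x_0,x')+x_1g$ with $g$ general.
\begin{enumerate}
\item The singular locus of $X$ consists of the 16 nodes $x_0=x_1=F=g=0$.
\item Away from $\lambda=0$, the pencil meets $Z$ transversally and only in $Z^\circ$. The corresponding primitive curves are $(-1,-1)$-curves on $X$, and those on different members are disjoint.
\item There are at least $k_d$ values $\lambda\neq0$ with $F_\lambda\in Z_d$. There are exactly $2k_d$ if $F\notin Z_d$.
\end{enumerate}
\end{lem}
\proof
By Bertini's theorem, $X$ is smooth outside $x_1=x_0F=0$. On that locus, $d\Phi$ vanishes only at the 16 points in (1). They are nodes because $x_0,x_1,F,g$ are local coordinates there.

By (E1), the map $(g,\lambda)\mapsto F_\lambda$ is a submersion for $\lambda\neq0$. So, for general $g$, the pencil is transversal to $Z^\circ$ and misses any given subvariety of codimension 2, away from $\lambda=0$. Also $F_\infty\notin Z$. The nodes lie on the fixed curve $x_0=F=0$ in $\PP^3$. The pairs in $\tilde Z_d$ whose curve meets it form a proper closed subset, as one sees by using the action of $GL_4$. Hence the primitive curves in question miss the nodes, and Lemma \ref{lem:normal} applies. Curves on different members lie in different fibers of a morphism, so they are disjoint. This proves (2).

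We have $R_d(F\circ M)=(\det M)^{k_d}R_d(F)$ for $M\in GL_4$. By \eqref{eq:infty}, the polynomial $R_d(F_\lambda)$ therefore has degree $2k_d$ in $\lambda$. The derivative of $F_\lambda$ at $\lambda=0$ is the general quartic $g(x_0,0,x')$. So the order of the polynomial at $\lambda=0$ is the multiplicity of $Z_d$ at $F$, which is at most $k_d$. This proves (3).\qed\\

In particular, $I(\dd)$ has special points whenever $\dd$ is admissible. Thus a general quintic carries a Clemens configuration of type $\dd$.

\subsubsection{Irreducibility}
The next argument is a variant of the monodromy method of Harris \cite{H}.

\begin{prop}\label{prop:unique}
If $\dd$ is admissible, all special points of $I(\dd)$ lie in one connected component.
\end{prop}
\proof
By Lemma \ref{lem:pencil}, there is a dense Zariski open set $\mathcal P_0^\circ\subset\mathcal P_0$ over which $F_\infty\notin Z$, the pencil meets $Z$ transversally in points of $Z^\circ$, and the corresponding curves lie in the smooth locus of $X$.

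Given a special point, move $\Phi$ slightly inside $\mathcal P_0$, into $\mathcal P_0^\circ$. The morphism $\lambda$ still has degree 0 on each deformed curve, so the point remains special. The curves now lie on different members. Indeed, two disjoint curves on a member belonging to $Z^\circ$ would deform to a quartic of Picard number 2, contradicting the Hodge index theorem.

Fix a base point in $\mathcal P_0^\circ$. Let $\mathcal A$ be the finite set of pairs $(\lambda,C)$ with $(F_\lambda,C)\in\coprod\tilde Z_d$. It suffices to show that $\pi_1(\mathcal P_0^\circ)$ acts transitively on the $r$-tuples in $\mathcal A$ of degrees $\dd$ with distinct values of $\lambda$. We claim the following for each $d$.
\begin{enumerate}
\item[(i)] The action is transitive on ordered pairs of elements of degree $d$ with different values of $\lambda$.
\item[(ii)] Some loop exchanges two of the values $\lambda$ with $F_\lambda\in Z_d$, and fixes every element of $\mathcal A$ over all other values.
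\end{enumerate}

By (E1), the space of triples $(\Phi,(\lambda,C),(\lambda',C'))$ is an affine space bundle over $\{\lambda\neq\lambda'\}\times\tilde Z_d\times\tilde Z_d$. It is irreducible by Lemma \ref{lem:NL}, and this gives (i).

Since $Z_d$ is not a hyperplane, a general tangent line has contact of order exactly 2 with it. By (E2), some $\Phi$ has such a simple tangency at a point of $Z_d\cap Z^\circ$. Near this $\Phi$, the tangency persists exactly where the nearby critical value of $\lambda\mapsto R_d(F_\lambda)$ vanishes. This is a smooth hypersurface germ $\mathcal T\subset\mathcal P_0$. At each of its points, the conormal direction is of the form $\dot\Phi\mapsto\xi(\dot F_\lambda)$, where $\lambda$ is the point of tangency and $\xi=dR_d\neq0$.

Suppose that every $\Phi\in\mathcal T$ has a second value $\lambda'\neq\lambda$ at which the pencil is tangent to $Z^\circ$ or meets $Z\setminus Z^\circ$. On an open subset of $\mathcal T$ we can choose $\lambda'$ holomorphically in $\Phi$, with $F_{\lambda'}$ in a fixed smooth stratum of $Z$. In both cases there is a nonzero covector $\xi'$ on $W$ which annihilates the tangent space of the stratum and the tangent vector of the pencil at $\lambda'$. Differentiating along $\mathcal T$, we find that $\dot\Phi\mapsto\xi'(\dot F_{\lambda'})$ is also conormal to $\mathcal T$. This contradicts (E1). Hence some point of $\mathcal T$ has no such second value, and a small loop around $\mathcal T$ near that point gives (ii).

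Conjugating (ii) by means of (i), we can send any element of degree $d$ to any other with a different value of $\lambda$, while fixing everything over the remaining values. There are $2k_d$ values for the degree $d$, and a tuple occupies at most $k_d$ of them. Using a free value as an intermediate position, we can move one tuple to another, one entry at a time.\qed\\

The smooth quintics form a connected open subset of this irreducible component. By Lemma \ref{lem:constant}, the family $\MM(\dd)$ is well defined. It does not depend on the order of the entries of $\dd$.

\subsubsection{Making two curves meet}
\begin{prop}\label{prop:move}
If $\dd=(d_1,d_2,d_3,\dots,d_r)$ and $\dd'=(d_1,d_1+d_2,d_3,\dots,d_r)$ are admissible, then $\MM(\dd)=\MM(\dd')$.
\end{prop}
\proof
By Lemma \ref{lem:lattice}, there is a smooth quartic $S=\{F=0\}$ with
\[
\Pic S=\ZZ H\oplus\ZZ C_1\oplus\ZZ C_2,
\]
where $C_1,C_2$ are smooth rational curves of degrees $d_1,d_2$ meeting transversally at one point. Put $C=C_1\cup C_2$, and choose the plane $x_0=0$ general. Let $\Phi_0=x_0F+x_1g$ be as in Lemma \ref{lem:pencil}, let $X$ be its quintic, and put $G=g(x_0,0,x')$. As $G$ is general, $C$ misses the nodes of $X$, and $o_D(G)\neq0$ for $D=C_1,C_2,C$. By Lemma \ref{lem:normal}, the normal bundles of these three curves have no cohomology. By Lemma \ref{lem:pencil}, we can choose primitive $(-1,-1)$-curves $D_3,\dots,D_r$ of degrees $d_3,\dots,d_r$ on distinct members $S_\lambda$ with $\lambda\neq0$.

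We first check that $C$ is a triangular pair. Near $C$, the threefold $X$ is the total space of a deformation of the minimal resolution of an $A_2$ surface singularity. By the theory of simultaneous resolution (see \cite[Theorem 1]{KaM}), it is pulled back, by functions $\alpha_i(\lambda)$ vanishing at $0$, from the simultaneous resolution of
\[
xy=(z-\alpha_1)(z-\alpha_2)(z-\alpha_3),\qquad\alpha_1+\alpha_2+\alpha_3=0 .
\]
Over each of the three hyperplanes $\alpha_i=\alpha_j$, one of the curves $C_1,C_2,C$ extends. None of them extends to first order in our pencil, so the derivatives $\alpha_i'(0)$ are distinct. Thus $\prod(z-\alpha_i(\lambda))$ has an ordinary triple point, and $C$ contracts to the singular point $p$.

Lemma \ref{lem:local} now gives a function $a$ on a small ball in $\mathcal P$ around $\Phi_0$. We claim that $da$ does not vanish on $\mathcal P_0$. Choose $\dot\Phi\in\mathcal P_0$ with
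\[
o_{C_1}(\dot F_0)=0,\qquad o_{C_2}(\dot F_0)\neq0 .
\]
The function $\lambda$ extends, near $C$, to the first order deformation $\Phi_0+\varepsilon\dot\Phi$. On the unique deformation of $C_i$ it is a constant $\varepsilon\lambda_i$, and $o_{C_i}(\dot F_0+\lambda_iG)=0$. Hence $\lambda_1=0\neq\lambda_2$. If $da(\dot\Phi)$ were zero, the deformation would be trivial near $C$ by Lemma \ref{lem:local}(3). The deformations of $C_1$ and $C_2$ would then have a common section over $\CC[\varepsilon]/(\varepsilon^2)$, forcing $\lambda_1=\lambda_2$. This proves the claim.

Near $\Phi_0$, the singular quintics form a union of smooth hypersurface germs, one for each of the 16 nodes. Each of them contains the germ of $\mathcal P_0$, since $x_0f+x_1g$ is always singular at $x_0=x_1=f=g=0$. By the claim, the smooth hypersurface $a=0$ is not one of them. So it contains smooth quintics $\Phi_1$ arbitrarily near $\Phi_0$. By Lemma \ref{lem:local}(1), the deformation of $C$ on such a quintic is a triangular pair. It satisfies $(\ast)$ because $da\neq0$ at $\Phi_1$.

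By Theorem \ref{thm:slide}, for $s$ near $\Phi_1$ with $a(s)\neq0$ we have
\[
\MM(X_s;C_{1,s},C_{2,s},D_s)=\MM(X_s;C_{1,s},C_s,D_s).
\]
These two configurations have types $\dd$ and $\dd'$. They are defined over the whole subset $a\neq0$ of the ball, which is connected and meets $\mathcal P_0$. At a point of $\mathcal P_0$, all the curves lie on smooth members of the pencil. They are primitive, because each of the classes $C_1$, $C_2$, $C_1+C_2$ forms with $H$ part of a basis of $\Pic S$. Hence both are Clemens configurations.\qed

\subsubsection{The Euclidean algorithm}
We finish the proof of Theorem \ref{thm:main}. Clearly (1) implies (2). A manifold $Y$ in $\MM(\dd)$ is obtained from the quintic by surgery on $r$ two-spheres. It is simply connected, and
\[
H_2(Y,\ZZ)\cong\ZZ/\gcd(\dd),\qquad b_3(Y)=202+2r
\]
(see \cite[Section 8]{F2}). So (2) implies (3).

By Proposition \ref{prop:move}, we may add one entry of $\dd$ to another, or undo such an addition, as long as the tuples are admissible. To show that (3) implies (1), we reduce $\dd$ by these moves to
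\[
\gcd(\dd)\cdot(1,2,\dots,r-1,1).
\]
The argument uses only $k_d\geq2$, so we may write it for $\gcd(\dd)=1$. For $r=2$ it is the usual Euclidean algorithm.

Let $r\geq3$, and order the entries so that $d_r$ is largest. An addition involving a largest entry creates an entry larger than all the others, and so it preserves admissibility. Let $e=\gcd(d_2,\dots,d_{r-1})$, and let $k$ be the product of the primes dividing $d_1$ but not $d_r$. Then $d_r+ke$ is prime to $d_1$. Modulo $d_1$, the number $ke$ is a combination of $d_2,\dots,d_{r-1}$ with nonnegative integer coefficients. Adding this combination to $d_r$, we arrange that $\gcd(d_1,d_r)=1$.

Next, add the current largest entry to $d_2$, then to $d_3$, and so on up to $d_{r-1}$. Now
\[
d_1\leq d_r<d_2<\dots<d_{r-1}.
\]
Apply the Euclidean algorithm to $(d_1,d_r)$ until this pair is $(1,1)$. Finally, by subtracting 1 repeatedly, lower $d_2$ to 2, then $d_3$ to 3, and so on. In these last two stages no degree occurs more than twice. This completes the proof of Theorem \ref{thm:main}.\qed

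\begin{cor}
There is a single irreducible family of complex structures with trivial canonical bundle on the connected sum of 103 copies of $S^3\times S^3$ which degenerates to threefolds with two nodes of infinitely many homeomorphism types. Each of these threefolds has a smooth quintic as a small resolution.
\end{cor}
\proof
The family is $\MM(1,1)$, which equals $\MM(d_1,d_2)$ for all coprime $d_1,d_2$. Let $\bar X$ be the contraction of a Clemens configuration of type $(d_1,d_2)$, with nodes $q_1,q_2$. The map
\[
\ZZ\cong H_4(\bar X,\ZZ)\to H_4(\bar X,\bar X\setminus\{q_i\};\ZZ)\cong\ZZ
\]
is multiplication by $\pm d_i$. So the homeomorphism type of $\bar X$ determines $\{d_1,d_2\}$.\qed

\begin{rem}
The monodromy group of the lines on a general quintic is the full symmetric group \cite{H}. Hence, for $2\leq r\leq320$, any $r$ lines on a general quintic form a Clemens configuration. For these $r$, every admissible $\dd$ of length $r$ with $\gcd(\dd)=1$ gives the family obtained by contracting $r$ lines.
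\end{rem}

\begin{thebibliography}{99}
\bibitem{B}{\sc Bingener, J.,}
{\it Offenheit der Versalit\"at in der analytischen Geometrie.}
Math. Z. 173 (1980), 241--281.
\bibitem{CKV}{\sc Cachazo, F., Katz, S. and Vafa, C.,}
{\it Geometric transitions and $N=1$ quiver theories.}
arXiv:hep-th/0108120.
\bibitem{C1}{\sc Clemens, H.,}
{\it Double solids.}
Adv. in Math. 47 (1983), 107--230.
\bibitem{C2}{\sc Clemens, H.,}
{\it Homological equivalence, modulo algebraic equivalence, is not finitely generated.}
Publ. Math. IH\'ES 58 (1983), 19--38.
\bibitem{Co}{\sc Collins, T.,}
{\it An introduction to conifold transitions.}
arXiv:2509.01002.
\bibitem{D}{\sc Dolgachev, I.,}
{\it Mirror symmetry for lattice polarized K3 surfaces.}
J. Math. Sci. 81 (1996), 2599--2630.
\bibitem{FP}{\sc Fine, J. and Panov, D.,}
{\it Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle.}
Geom. Topol. 14 (2010), 1723--1763; arXiv:0905.3237.
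\bibitem{F1}{\sc Friedman, R.,}
{\it Simultaneous resolution of threefold double points.}
Math. Ann. 274 (1986), 671--689.
\bibitem{F2}{\sc Friedman, R.,}
{\it On threefolds with trivial canonical bundle.}
Complex geometry and Lie theory, Proc. Sympos. Pure Math. 53, 103--134, Amer. Math. Soc., 1991.
\bibitem{G}{\sc Grauert, H.,}
{\it Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume.}
Invent. Math. 25 (1974), 107--142.
\bibitem{GH}{\sc Green, P. and H\"ubsch, T.,}
{\it Connecting moduli spaces of Calabi--Yau threefolds.}
Comm. Math. Phys. 119 (1988), 431--441.
\bibitem{H}{\sc Harris, J.,}
{\it Galois groups of enumerative problems.}
Duke Math. J. 46 (1979), 685--724.
\bibitem{K1}{\sc Katz, S.,}
{\it On the finiteness of rational curves on quintic threefolds.}
Compositio Math. 60 (1986), 151--162.
\bibitem{K2}{\sc Katz, S.,}
{\it Small resolutions of Gorenstein threefold singularities.}
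Algebraic geometry: Sundance 1988, Contemp. Math. 116, 61--70, Amer. Math. Soc., 1991.
\bibitem{KaM}{\sc Katz, S. and Morrison, D.,}
{\it Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups.}
J. Algebraic Geom. 1 (1992), 449--530.
\bibitem{Ka}{\sc Kawamata, Y.,}
{\it Unobstructed deformations. A remark on a paper of Z. Ran.}
J. Algebraic Geom. 1 (1992), 183--190.
\bibitem{KoM}{\sc Koll\'ar, J. and Mori, S.,}
{\it Classification of three-dimensional flips.}
J. Amer. Math. Soc. 5 (1992), 533--703.
\bibitem{LT}{\sc Lu, P. and Tian, G.,}
{\it The complex structures on connected sums of $S^3\times S^3$.}
Manifolds and geometry (Pisa, 1993), 284--293, Cambridge Univ. Press, 1996.
\bibitem{Mo}{\sc Mori, S.,}
{\it On degrees and genera of curves on smooth quartic surfaces in $\PP^3$.}
Nagoya Math. J. 96 (1984), 127--132.
\bibitem{Mr}{\sc Morrison, D.,}
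{\it On K3 surfaces with large Picard number.}
Invent. Math. 75 (1984), 105--121.
\bibitem{Ra}{\sc Ran, Z.,}
{\it Deformations of Calabi--Yau Kleinfolds.}
Essays on mirror manifolds, 451--457, Int. Press, 1992.
\bibitem{Re}{\sc Reid, M.,}
{\it The moduli space of 3-folds with $K=0$ may nevertheless be irreducible.}
Math. Ann. 278 (1987), 329--334.
\bibitem{RT}{\sc Rollenske, S. and Thomas, R.,}
{\it Smoothing nodal Calabi--Yau $n$-folds.}
J. Topol. 2 (2009), 405--421.
\bibitem{SD}{\sc Saint-Donat, B.,}
{\it Projective models of K3 surfaces.}
Amer. J. Math. 96 (1974), 602--639.
\bibitem{T}{\sc Tian, G.,}
{\it Smoothing 3-folds with trivial canonical bundle and ordinary double points.}
Essays on mirror manifolds, 458--479, Int. Press, 1992.
\bibitem{W}{\sc Wang, S.-S.,}
{\it On the connectedness of the standard web of Calabi--Yau 3-folds and small transitions.}
arXiv:1603.03929.
\bibitem{X}{\sc Xu, J.,}
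{\it Conifold transitions for complete intersection Calabi--Yau 3-folds in products of projective spaces.}
arXiv:1202.1110.
\end{thebibliography}
\end{document}
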